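\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\Baire}{\IN^\IN}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\HJ}{\mathsf{HJ}}
\newcommand{\Gen}{\mathrm{Gen}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\In}{\subseteq}
\newcommand{\mto}{\rightrightarrows}
\newcommand{\leqT}{\leq_{\mathrm{T}}}
\newcommand{\equivT}{\equiv_{\mathrm{T}}}
\newcommand{\tu}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

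\title[The first failure of limit inversion]{Galois connections beyond the Turing jump and the first failure of limit inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brattka proved that Turing jumps and limits induce adjoint functors on represented spaces and that, by a limit inversion theorem, the right adjoint commutes with function spaces. We describe all adjoint pairs of this kind. Their left adjoints are given by the uniformly order preserving jumps, and the right adjoint commutes with function spaces exactly if limit inversion holds. Relative to a suitable oracle this is the case for every Borel jump. It fails, relative to every oracle, for the jump $\I$ of non-monotone $\Pi^0_2$ inductive definitions. Our main result is that this counterexample is the least one. Under projective determinacy, limit inversion holds relative to an oracle for every jump strictly below $\I$, and it holds again for the Turing jump of $\I$. The same pattern recurs above every jump that can be inverted by Cohen forcing. For all jumps up to those of Borel inductive definitions we show that a reflection property is the only obstruction to limit inversion.
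\end{abstract}

\maketitle

\section{Introduction}

Jump inversion goes back to Friedberg~\cite{Fri57}, who showed that every Turing degree above $0'$ is a jump. Macintyre~\cite{Mac77} extended this to transfinite jumps, and Thomason~\cite{Tho67} proved an analogue for the hyperjump. A uniform inversion theorem for transfinite jumps was used by Kihara and Montalb\'an~\cite{KM19} in Wadge theory.

Brattka~\cite{Bra18} found a structural meaning of jump inversion. He showed that the Turing jump $\J$ and the limit map $\lim$ induce a Galois connection between representations \cite[Theorem~4.5, Corollary~4.24]{Bra18}. He also proved a limit inversion theorem \cite[Theorems~3.1 and~3.7]{Bra18}, which contains Friedberg's theorem and implies that the right adjoint $X\mapsto X'$ commutes with function spaces \cite[Theorem~4.12]{Bra18}.

Both halves of this connection belong to large families. De Brecht~\cite{dBre14} studied general operators that behave like $\lim$, and Pauly and de Brecht~\cite{PdB13} discussed adjoints of the resulting functors. Operators that behave like $\J$ are the subject of the uniform Martin conjecture. By work of Steel~\cite{Ste82}, Slaman and Steel~\cite{SS88} and Becker~\cite{Bec88} they are prewellordered under determinacy, with the Turing jump as successor, and Kihara~\cite{Kih19} identified this order with an order of Weihrauch degrees. These results do not say which of the operators can be inverted. To our knowledge, inversion has only been established for particular operators. Here we determine the exact point of the hierarchy at which Brattka's theorem first fails.

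In section~\ref{sec:adjoint} we describe all adjoint pairs, and we show that commuting with function spaces is equivalent to limit inversion. In section~\ref{sec:tame} we introduce \emph{tame} jumps, which satisfy limit inversion relative to some oracle, and \emph{reflecting} jumps, which satisfy it relative to no oracle. All Borel jumps are tame. In section~\ref{sec:inductive} we prove that the jump $\I$ of non-monotone $\Pi^0_2$ inductive definitions is reflecting. These three sections use only ZFC.

Sections~\ref{sec:clocks} and~\ref{sec:first} contain the main results, for which we assume projective determinacy. Theorem~\ref{thm:first} shows that every jump strictly below $\I$ is tame, and so is $\J\circ\I$. Thus $\I$ is the least counterexample, and it is an isolated one. More generally, the first failure above any tame jump $M$ occurs exactly at $\I\circ M$. Theorem~\ref{thm:dichotomy} shows that every jump up to those of Borel inductive definitions is either tame or reflecting, which characterizes limit inversion in this range. We do not know whether this dichotomy extends to all projective jumps. This question and some consequences of our results are discussed in section~\ref{sec:applications}.

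\section{Adjoint pairs}
\label{sec:adjoint}

Our notation follows~\cite{Bra18}. Angle brackets denote tupling functions, and subsets of $\IN$ are identified with their characteristic functions. By $(\varphi_e)_{e\in\IN}$ and $(\Phi_q)_{q\in\Baire}$ we denote standard listings of the computable and of the continuous partial functions on $\Baire$. They have their natural domains, which consist of the inputs that lead to an infinite output. An equation between partial functions is only required to hold on the domain of its left-hand side. A \emph{cone} is a set of the form $\{z:a\leqT z\}$.

For a represented space $X=(X,\delta)$, a surjective $T:\In\Baire\to\Baire$ and an injective $K:\Baire\to\Baire$ we write $X^T:=(X,\delta\circ T)$ and $X_K:=(X,\delta\circ K^{-1})$. A name of $f\in\CC(X,Y)$ is a $q$ such that $\Phi_q$ realizes $f$.

\begin{definition}[Jumps and limit operators]\leavevmode
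\begin{enumerate}
\item $K:\Baire\to\Baire$ is a \emph{jump} if it has a computable left inverse and for every computable partial $F$ there is a computable $H$ with $K\circ F=H\circ K$.
\item $T:\In\Baire\to\Baire$ is a \emph{limit operator} if it has a computable right inverse and is \emph{transparent}, i.e., for every computable partial $F$ there is a computable $G$ with $F\circ T=T\circ G$.
\item A partial function is \emph{computable from $K$} if it equals $H\circ K$ for a computable $H$, and \emph{$T$--computable} if it equals $T\circ G$ for a computable $G$. We call $(K,T)$ an \emph{adjoint pair} if these two classes coincide.
\end{enumerate}
\end{definition}

The pair $(\J,\lim)$ is adjoint by \cite[Theorems~2.6 and~2.14]{Bra18}. Every set $V\In\Baire$ yields a jump
\[K_V(p):=\tu{p,V[p]},\quad\text{where }V[p]:=\{e:\varphi_e(p)\text{ is defined and in }V\}.\]
The following lemma is due to Bard~\cite[Section~3]{Bar19}. We will often use it tacitly.

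\begin{lemma}[Uniformity]
\label{lem:uniform}
For every jump $K$ there is a computable $H$ such that $K\varphi_e(p)=H\tu{e,K(p)}$ whenever $\varphi_e(p)$ is defined.
\end{lemma}
\begin{proof}
Let $U(0^e1p):=\varphi_e(p)$ and $S_i(p):=ip$. Then $\varphi_e=U\circ S_0^e\circ S_1$, and it suffices to compose the three computable functions that the definition of a jump provides for $U$, $S_0$ and $S_1$.
\end{proof}

The next result shows that jumps account for all Galois connections of the kind found in \cite{Bra18}.

\begin{theorem}[Adjoint pairs]\leavevmode
\label{thm:adjoint}
\begin{enumerate}
\item If $(K,T)$ is an adjoint pair, then a problem $f:\In X\mto Y^T$ is computable if and only if $f:\In X_K\mto Y$ is computable.
\item Every jump belongs to an adjoint pair.
\item Let $T$ be a limit operator. Suppose that each represented space $X$ carries a second representation $LX$ such that (1) holds with $LX$ in place of $X_K$. Then $T$ belongs to an adjoint pair $(K,T)$, and $\id:LX\to X_K$ is a computable isomorphism.
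\end{enumerate}
\end{theorem}
\begin{proof}
(1) The two statements say that $f:\In X\mto Y$ has a realizer that is $T$--computable, or computable from $K$, respectively.

(2) Let $T(ep):=\varphi_eK(p)$. This map is transparent and has a computable right inverse. Every function $\varphi_e\circ K$ is $T$--computable. The converse holds since $T$ is computable from the jump $K$.

(3) Let $\gamma$ be the representation of $L\Baire$. As $\id:L\Baire\to L\Baire$ is computable, there is a computable $G$ with $\id=\gamma\circ T\circ G$. Put $K:=T\circ G$. If $F$ is $T$--computable, then $F:\In L\Baire\to\Baire$ has a computable realizer $H$, and $F=H\circ K$. Conversely, each $H\circ K$ is $T$--computable by transparency. In particular, $\id$ and all $K\circ F$ with computable $F$ are computable from $K$, so $K$ is a jump. For the last claim apply (1) and the hypothesis to the identities of $LX$ and $X_K$.
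\end{proof}

\begin{definition}[Limit inversion]
An adjoint pair $(K,T)$ satisfies \emph{limit inversion relative to $a$} if there is a computable $\Psi$ such that for all $z,x\in\Baire$ there is a $y$ with
\[T(y)=x\quad\text{and}\quad\Psi\tu{K\tu{a,z},x}=K\tu{z,y}.\]
\end{definition}

This is a property of $K$ alone, since any two limit operators adjoint to $K$ can be computably translated into each other. For $(\J,\lim)$ and computable $a$ it is the form of limit inversion used in the proof of \cite[Theorem~3.7]{Bra18}.

\begin{theorem}[Products and exponentials]
\label{thm:exp}
Let $(K,T)$ be an adjoint pair.
\begin{enumerate}
\item The identities $(X\times Y)^T\to X^T\times Y^T$ and $(X^\IN)^T\to(X^T)^\IN$ are computable isomorphisms, and $\id:\CC(X,Y)^T\to\CC(X^T,Y^T)$ is computable.
\item The last map is a bijection with an $a$--computable inverse for all $X,Y$ if and only if $K$ satisfies limit inversion relative to $a$.
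\end{enumerate}
\end{theorem}
\begin{proof}
(1) The maps $\tu{y_0,y_1,\dots}\mapsto\tu{Ty_0,Ty_1,\dots}$ and $\tu{y,y'}\mapsto\Phi_{Ty}(Ty')$ are computable from $K$ by Lemma~\ref{lem:uniform}. So is the map that sends $\tu{i,y}$ to the $i$--th component of $Ty$, and the same holds for pairs. Hence all these maps are $T$--computable, and the smn-theorem yields the claims.

(2) Let $\Psi$ witness limit inversion, and choose a computable $H$ with $T\Phi_q(y)=HK\tu{q,y}$. If $\Phi_q$ realizes $f:X^T\to Y^T$, then $x\mapsto H\Psi\tu{K\tu{a,q},x}$ realizes $f:X\to Y$. So a name of $f$ in $\CC(X,Y)$ can be computed from $K\tu{a,q}$, and by adjointness a name in $\CC(X,Y)^T$ can be computed from $\tu{a,q}$.

For the converse let $X:=\Baire$, and let $Y$ be $\Baire\times\Baire$ with the representation $K\tu{z,y}\mapsto(z,Ty)$. Put $f_z(x):=(z,x)$. Since $K=T\circ G$ for a computable $G$, the map $y\mapsto G\tu{z,y}$ realizes $f_z:X^T\to Y^T$. Hence $z\mapsto f_z$ is computable as a map into $\CC(X^T,Y^T)$, and so it is $a$--computable as a map into $\CC(X,Y)^T$. Therefore a name $r$ of $f_z\in\CC(X,Y)$ can be computed from $K\tu{a,z}$, and $\Phi_r(x)$ is of the form $K\tu{z,y}$ with $Ty=x$.
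\end{proof}

An oracle can be necessary even for arithmetical jumps.

\begin{example}[Oracles]
Let $K:=K_V$ for $V:=\{ny:n\in0''\text{ and }y\text{ is not computable}\}$. Then $K(y)$ is computable for computable $y$ and computes $0''$ for all other $y$. If $T(y)=0'$, then $0'\leqT K(y)$, and hence $0''\leqT K(y)$. So limit inversion fails for computable $a,z$ and $x=0'$.
\end{example}

\section{Tame and reflecting jumps}
\label{sec:tame}

For a problem $G:\In\Baire\mto\Baire$ and a jump $K$ we write $G\preceq K$ if $G$ has a realizer $p\mapsto HK\tu{a,p}$ with $a\in\Baire$ and computable $H$. On jumps this is the preorder studied in \cite{Kih19}, and we denote its equivalence by $\equiv$. A set $A$ is \emph{$K$--decidable} if $\chi_A\preceq K$. It is \emph{$K$--semidecidable} if $A=\{p:K\tu{a,p}\in U\}$ for some $a$ and some c.e.\ open $U$. By Lemma~\ref{lem:uniform} the functions $\preceq K$ are closed under countable tupling and under composition with continuous functions on either side.

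The composition of two jumps is a jump, and it is monotone in both factors. The \emph{join} of jumps $K_0,K_1,\dots$ is $p\mapsto\tu{b,K_0(p),K_1(p),\dots}$, where $b$ lists indices of the functions that Lemma~\ref{lem:uniform} provides for the $K_i$. It is a jump and a least upper bound of the $K_i$. For countable $\alpha$ we define $\J^{(\alpha)}$ by $\J^{(0)}:=\id$, $\J^{(\alpha+1)}:=\J\circ\J^{(\alpha)}$ and joins at limits.

We call $r$ a \emph{generic code} of $f:\Baire\to\Baire$ if $\dom(\Phi_r)$ is dense and $\Phi_r$ agrees with $f$ on this domain. We say that $f$ is \emph{residually computable from $y$} if it has a generic code $r\leqT y$. Dense $G_\delta$--sets are comeager, so generic codes can be combined under countable tupling. The domain of a code can also be restricted to any comeager $\Pi^0_2(y)$--set, by delaying the $n$--th output digit until the $n$--th existential witness appears. Hence, for residual computability it suffices to give an algorithm that works correctly on some comeager $\Pi^0_2(y)$--set.

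\begin{definition}[Tame jumps]
For $f:\Baire\to\Baire$ let $\Gen f(z)$ be the set of generic codes of $g\mapsto f\tu{z,g}$. A jump $K$ is \emph{tame} if $\Gen K\preceq K$.
\end{definition}

\begin{proposition}[Closure properties]\leavevmode
\label{prop:closure}
\begin{enumerate}
\item If $K$ is tame and $f\preceq K$ is total, then $\Gen f\preceq K$. Hence tameness is invariant under $\equiv$.
\item If $D$ is tame, then there is an $a$ such that a generic code of $D\circ f$ can be computed uniformly from $D\tu{a,r}$, for every generic code $r$ of any $f$.
\item The jumps $\id$ and $\J$ are tame, and tame jumps are closed under composition and joins.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) We have $f\tu{z,g}=HK\tu{\tu{a,z},g}$ for suitable $a$ and $H$. Compose a code in $\Gen K\tu{a,z}$ with $H$.

(2) For $g\in\dom(\Phi_r)$ the value $Df(g)$ is uniformly computable from $D\tu{r,g}$. Take a code in $\Gen D(r)$ and restrict it to $\dom(\Phi_r)$.

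(3) The bit $\J\tu{z,g}(e)$ is determined by any prefix of $g$ that makes machine $e$ halt, or that has no extension which does so. These words are dense, and $\J(z)$ recognizes them (compare \cite[Proposition~2.21]{Bra18}). So $\J$ is tame. Closure under composition follows from (2), and closure under joins follows by tupling codes and oracles.
\end{proof}

The proof of the next theorem is Friedberg's coding argument.

\begin{theorem}[Limit inversion]
\label{thm:inversion}
Every tame jump satisfies limit inversion relative to some oracle.
\end{theorem}
\begin{proof}
Let $a$ witness $\Gen K\preceq K$. Given $z$, put $w:=\tu{a,z}$. From $K(w)$ we can compute $K\tu{a,w}$ and hence some $r\in\Gen K(w)$. Given $x$, let
\[g:=\sigma_0x(0)\sigma_1x(1)\dots,\]
where $\sigma_n$ is the first word, found by a fixed search, such that $\Phi_r$ produces at least $n$ digits from $\sigma_0x(0)\dots\sigma_n$. It exists by density. Then $K\tu{w,g}=\Phi_r(g)$ is uniformly computable from $K(w)$ and $x$.

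The construction can be retraced from $r$ and $g$, so $x$ is uniformly computable from $K\tu{w,g}$. By adjointness $x=T(y)$ for $y:=G\tu{w,g}$, with a computable $G$ that does not depend on $z$ or $x$. Finally, $K\tu{z,y}$ is uniformly computable from $K\tu{w,g}$.
\end{proof}

For $K=\J$ no oracle was introduced, so we recover Brattka's theorem. We now turn to the obstruction.

\begin{definition}[Reflecting jumps]
A jump $K$ is \emph{reflecting} if there is a $K$--semidecidable set $C$ such that each section $C_z:=\{y:\tu{z,y}\in C\}$ is countable and, for all $z$ in a cone, contains every $y\leqT K(z)$.
\end{definition}

This property is also invariant under $\equiv$.

\begin{theorem}[Obstruction]
\label{thm:obstruction}
A reflecting jump does not satisfy limit inversion relative to any oracle.
\end{theorem}
\begin{proof}
Suppose that $\Psi$ witnesses limit inversion relative to $a$. Choose $z$ in the given cone such that $z$ computes $a$ and the oracle needed to semidecide $C$. Write $\Psi\tu{K\tu{a,z},x}=K\tu{z,y_x}$. As $x\mapsto K\tu{z,y_x}$ is continuous, the set $\{x:y_x\in C_z\}$ is open. It is non-empty, since $y_x\leqT K(z)$ for computable $x$. But $x\mapsto y_x$ is injective, because $T(y_x)=x$. So $C_z$ is uncountable, a contradiction.
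\end{proof}

The following comparison lemma is known \cite{Ste82,Bec88,Kih19}. We include the short argument from Wadge's lemma \cite[Theorem~21.14]{Kec95}. That lemma states that, given sets $A$ and $S$, either $A$ is a continuous preimage of $S$ or the complement of $S$ is a continuous preimage of $A$. It holds for Borel sets, and for projective sets under projective determinacy (PD).

\begin{lemma}[Comparison]
\label{lem:comparison}
Let $K,N$ be Borel jumps, or projective jumps under PD.
\begin{enumerate}
\item $K\preceq N$ or $\J\circ N\preceq K$.
\item If $N\preceq K\preceq\J^{(\alpha)}\circ N$, then $K\equiv\J^{(\beta)}\circ N$ for some $\beta\leq\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Apply Wadge's lemma to $A:=\{\tu{n,k,p}:K(p)(n)=k\}$ and $S:=\{\tu{e,p}:\J N(p)(e)=1\}$. In the first case $A$ is $N$--semidecidable, so $K\preceq N$. In the second case $S$ is $K$--decidable, so $\J\circ N\preceq K$.

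(2) Take the least $\beta$ with $K\preceq\J^{(\beta)}\circ N$. By (1) we have $\J^{(\gamma+1)}\circ N\preceq K$ for all $\gamma<\beta$, and hence $\J^{(\beta)}\circ N\preceq K$.
\end{proof}

A countable union of $N$--decidable sets is $(\J\circ N)$--decidable. Hence every Borel function is $\preceq\J^{(\alpha)}$ for some countable $\alpha$. With Proposition~\ref{prop:closure} we obtain the following.

\begin{corollary}[Borel jumps]
\label{cor:Borel}
Every Borel jump is equivalent to some $\J^{(\alpha)}$. In particular, it is tame.
\end{corollary}

\section{Inductive jumps}
\label{sec:inductive}

In this section we fix two jumps $B$ and $M$. The reader may first think of $B=M=\id$. For a jump $D$, a \emph{$D$--condition} is a set of the form
\[\{(X,w)\in2^\IN\times\Baire:D\tu{X,M(w)}\in Q\}\]
with a lightface $\Pi^0_2$--set $Q$. It is given by an index of $Q$. The $D$--conditions include all $\Pi^0_2$--sets and are effectively closed under finite intersections. By Lemma~\ref{lem:uniform} they are also effectively closed under substitutions $(X,w)\mapsto(X',w')$, where $w'$ is computed from $w$ and $X'$ from $(X,w)$. Here the index of the condition may be computed from $w$ as well.

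Let $(R^i_m)_{m\in\IN}$, for $i\in\IN$, be a standard listing of all effective sequences of $B$--conditions. Put $X^{[i]}:=\{m:\tu{i,m}\in X\}$ and $R_{\tu{i,m}}:=\{(X,w):(X^{[i]},w)\in R^i_m\}$. We define
\[Z_0(w):=\emptyset,\qquad Z_{\xi+1}(w):=Z_\xi(w)\cup\{n:(Z_\xi(w),w)\in R_n\},\]
and we take unions at limits. Thus each column runs one non-monotone inductive definition, and all such definitions with $B$--conditions occur. The sequence becomes constant at a least countable ordinal $\pi(w)$, and $Z(w)$ denotes its final value.

For $x=\tu{n,w}$ let $|x|=|n|_w$ be the least $\xi$ with $(Z_\xi(w),w)\in R_n$, or $\infty$ if there is none. Then $n\in Z_\xi(w)$ if and only if $|n|_w<\xi$. We put $E:=\{x:|x|<\infty\}$.

\begin{lemma}[Stages]\leavevmode
\label{lem:stages}
\begin{enumerate}
\item From indices of a computable partial map $w\mapsto(x_j)_{j\in\IN}$ and of a $B$--condition $R$ one can compute a number $t$ such that
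\[|t|_w=\min\{\xi:(\{j:|x_j|<\xi\},w)\in R\}.\]
\item From an index of a computable partial map $w\mapsto x$ one can compute a number $t$ such that $|t|_w=|x|$.
\end{enumerate}
Here $\min\emptyset=\infty$, and $|t|_w=\infty$ if the given map is undefined at $w$.
\end{lemma}
\begin{proof}
(1) Write $x_j=\tu{n_j,w_j}$. Consider the following inductive definition of a set $Y$. The number $\tu{j+1,m}$ enters if $(Y^{[j+1]},w_j)\in R_m$. The number $\tu{0,0}$ enters if the given map is defined at $w$ and $(\{j:n_j\in Y^{[j+1]}\},w)\in R$. These rules form an effective sequence of $B$--conditions, whose index $i$ we can compute. By induction on $\xi$, column $j+1$ of $Y$ at stage $\xi$ is $Z_\xi(w_j)$. Hence $t:=\tu{i,\tu{0,0}}$ works.

(2) If $x=\tu{n,w'}$, apply (1) with $x_j:=\tu{j,w'}$ and the condition $(X,w')\in R_n$.
\end{proof}

We note two consequences. If $w'\leqT w$, then $Z_\xi(w')$ is computable from $Z_\xi(w)$, uniformly in $\xi$ and in the index of the reduction. Moreover, $\pi(w)$ is a limit ordinal, and the ordinals below $\pi(w)$ are exactly the values $|x|$ of the $w$--computable $x\in E$.

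\begin{definition}[Inductive jumps]
For $M=\id$ we call $\I_B(w):=\tu{w,Z(w)}$ the \emph{inductive jump} over $B$. We write $\I:=\I_\id$.
\end{definition}

By Lemma~\ref{lem:stages} this is a jump. For general $M$ we have $\I_B\circ M(w)=\tu{M(w),Z(w)}$. Since each statement $M(w)(n)=k$ is a $B$--condition, we obtain $\I_B\circ M\preceq K$ if and only if $E$ is $K$--decidable. For $B=M=\id$ and computable $w$, the ordinal $\pi(w)$ is the first $\Pi_3$--reflecting ordinal, by a theorem of Richter and Aczel~\cite{RA74}. We will not need this fact.

\begin{theorem}[Failure of limit inversion]
\label{thm:failure}
Every jump $K$ with $\I_B\circ M\preceq K\preceq B\circ\I_B\circ M$ is reflecting. In particular, $\I$ is reflecting.
\end{theorem}
\begin{proof}
Let $C$ be the set of all $\tu{z,y}$ such that $y=\varphi_eB\tu{Z_\xi(z),M(z)}$ for some $e$ and some ordinal $\xi$. The sections of $C$ are countable, because there are only countably many sets $Z_\xi(z)$. For fixed $e$, the equation $y=\varphi_eB\tu{X,M(z)}$ is a $B$--condition on $(X,\tu{z,y})$. By Lemma~\ref{lem:stages} we can compute $t_e$ such that $t_e\in Z\tu{z,y}$ if and only if this equation holds for some $X=Z_\xi(z)$. Hence $C$ is $K$--semidecidable. On a cone we have $K(z)\leqT B\tu{Z_{\pi(z)}(z),M(z)}$, and then $C_z$ contains every $y\leqT K(z)$.
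\end{proof}

\section{Critical clocks}
\label{sec:clocks}

From now on we assume PD, and all jumps are projective. Then $E$ and the relation $|x|<|y|$ are projective. Every set to which we apply determinacy or the Baire property is defined from these and the given jumps by quantification over $\IN$ and $\Baire$. Under $\mathrm{ZF+DC+AD}$ the same proofs apply to arbitrary jumps.

We start with Martin's cone theorem \cite{Mar68}, in its well-known uniform version (see \cite{MSS16}).

\begin{lemma}[Martin]
\label{lem:Martin}
Let $A\In\IN\times\Baire$ be projective, and suppose that its projection to $\Baire$ is cofinal in the Turing degrees. Then there are $i$, $a$ and $P:\Baire\to\Baire$ such that $(i,P(p))\in A$ and $P(p)\equivT\tu{a,p}$, uniformly in $p$. In particular, every cofinal degree invariant projective set contains a cone.
\end{lemma}
\begin{proof}
Player 1 plays $p$, and player 2 plays a number $\tu{i,e}$ followed by $w$. Player 2 wins if $(i,w)\in A$ and $\varphi_e(w)=p$. Any strategy of player 1 is defeated by some $(i,w)\in A$ such that $w$ computes the strategy, with $e$ chosen by the recursion theorem. So player 2 has a winning strategy $a$. Let $P(p)$ be the sequence $w$ in the reply to $0\tu{a,p}$.
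\end{proof}

\begin{corollary}[Tameness on a cone]
\label{cor:cone}
If $g\mapsto K\tu{z,g}$ is residually computable from $K(z)$ for all $z$ in a cone, then $K$ is tame.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:Martin} to $\{(i,z):\varphi_iK(z)\in\Gen K(z)\}$. Uniformly, $K\tu{a,p}$ computes $KP(p)$, and $K\tu{P(p),g}$ computes $K\tu{p,g}$.
\end{proof}

A \emph{pullback} of a problem $G$ is a problem $G\circ\theta$ with a total continuous $\theta:\Baire\to\dom(G)$. The next lemma uses boundedness games in the style of Solovay and Wadge.

\begin{lemma}[Pullbacks]
\label{lem:pullback}
Let $G$ be a projective problem on Baire space.
\begin{enumerate}
\item If all pullbacks of $G$ are $\preceq K$, then $G\preceq K$.
\item Let $G$ be single-valued with values in $\{0,1\}$, and let $V$ be projective. If no pullback of $G$ equals $1-\chi_V$, then $G=\chi_V\circ f$ for a total continuous $f$.
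\end{enumerate}
\end{lemma}
\begin{proof}
(1) Player 1 plays $x$, and player 2 plays $y$. Player 2 wins if $x\notin\dom(G)$ or $\varphi_{y(0)}K(y)\in G(x)$. A winning strategy of player 1 gives a pullback $G\circ\theta$, which has a realizer $y\mapsto HK\tu{a,y}$. There is an $e$ with $\varphi_eK(y)=HK\tu{a,y}$ for all $y$ of the form $na$ with $n\in\IN$. The play $y=ea$ defeats the strategy. So player 2 has a winning strategy, and this yields $G\preceq K$.

(2) Now player 2 wins if $x\notin\dom(G)$ or $\chi_V(y)=G(x)$. A winning strategy of player 1 would give a pullback equal to $1-\chi_V$.
\end{proof}

For the rest of this section we analyze a hypothetical jump that is not tame. We assume:
\begin{equation}
\label{eq:setting}
\text{$B$ is Borel, $M$ is tame, $M\preceq K\preceq\I_B\circ M$, and $K$ is not tame.}
\end{equation}
We say that a total function $f$ is \emph{in $\Lambda$} if $f\preceq N$ for some tame jump $N\preceq K$. A set is in $\Lambda$ if its characteristic function is.

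\begin{lemma}[The class $\Lambda$]\leavevmode
\label{lem:Lambda}
\begin{enumerate}
\item The sets in $\Lambda$ form a $\sigma$--algebra that contains the Borel sets and is closed under continuous preimages. A total $f$ is in $\Lambda$ if and only if all sets $\{p:f(p)(n)=k\}$ are. Hence Borel functions of functions in $\Lambda$ are in $\Lambda$.
\item $M$ is in $\Lambda$, whereas $K$ and $E$ are not.
\item If $A$ is in $\Lambda$, then so is $\{u:\tu{u,g}\in A\text{ for non-meager many }g\}$.
\item If a jump $N$ is not in $\Lambda$, then $f\preceq N$ for all $f$ in $\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
The join $N$ of countably many tame jumps below $K$ is tame and below $K$. As $K$ is not tame, $K\not\preceq N$. So $\J\circ N\preceq K$ by Lemma~\ref{lem:comparison}, and $\J\circ N$ is tame. This proves (1). If $K$ or $E$ were in $\Lambda$, then $K$ would be equivalent to a tame jump, which gives (2).

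For (3), Proposition~\ref{prop:closure}(1) provides a function in $\Lambda$ that selects a code $r\in\Gen\chi_A(u)$. The section of $A$ at $u$ is non-meager if and only if $\Phi_r$ gives the answer $1$ on some finite word, and this is an open property of $r$. Item (4) follows from Lemma~\ref{lem:comparison}(1).
\end{proof}

\begin{definition}[Clocks]
A \emph{clock} is a function $\ell(p)=|h(p)|$, with $h:\Baire\to\Baire$ continuous, that either never takes the value $\infty$ or is constantly $\infty$. In the first case $\ell$ is \emph{proper}. We call $\ell$ \emph{small} if
\[V_\ell:=\{\tu{p,x}:|x|<\ell(p)\}\]
is in $\Lambda$. We write $m\lhd\ell$ if there is a continuous $f$ with $m(u)<\ell(f(u))$ for all $u$. A clock $\ell$ is \emph{critical} if it is not small, but all clocks $m\lhd\ell$ are small.
\end{definition}

Comparing ordinal valued functions in this way is an idea of Steel (see \cite{Dup03}). The next proof resembles the Martin--Monk argument for the well-foundedness of the Wadge order.

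\begin{lemma}[Descent]
\label{lem:descent}
There is a critical clock.
\end{lemma}
\begin{proof}
Suppose not. We construct clocks $\ell_k$ that are not small and continuous maps $f_k$ such that $\ell_{k+1}(u)<\ell_k(f_k(u))$ for all $u$. We also ensure that, for $j\leq k$, the first $k$ digits of $f_j\circ\dots\circ f_k$ are constant.

The clock $\ell_0:=\infty$ is not small, since $E$ is not in $\Lambda$. Given $\ell_k$, take a clock $m\lhd\ell_k$ that is not small, with witness $f$. Partition $\Baire$ into cylinders $\sigma\Baire$ on which the first $k$ digits of $f$ and of all $f_j\circ\dots\circ f_{k-1}\circ f$ are constant. As $\Lambda$ is a $\sigma$--algebra, for one of these cylinders $\ell_{k+1}(u):=m(\sigma u)$ is not small. Put $f_k(u):=f(\sigma u)$.

The limits $u_j:=\lim_{k\to\infty}f_j\circ\dots\circ f_k(000\dots)$ exist, and $f_j(u_{j+1})=u_j$ by continuity. Thus $\ell_{j+1}(u_{j+1})<\ell_j(u_j)$ for all $j$, which is impossible.
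\end{proof}

We fix a critical clock $\ell=|h(\cdot)|$, and we put $V:=V_\ell$ and $N:=K_V$. Then $V$ and $N$ are not in $\Lambda$. We also define the partial function
\[S\tu{v,k,w}:=Z_{|x|+k}(w)\qquad\text{for }v=\tu{p,x}\in V,\ k\in\IN,\ w\in\Baire.\]
If $w$ computes $h$, then Lemma~\ref{lem:stages} yields a computable $\rho:\IN\to\IN$ with
\begin{equation}
\label{eq:rho}
|\rho(e)|_w=\begin{cases}|x|+1&\text{if }\varphi_e(w)=\tu{p,x}\in V,\\ \infty&\text{otherwise.}\end{cases}
\end{equation}
Indeed, the right-hand side is the least $\xi$ with $|x|<\xi$ and $|h(p)|\not<\xi$. The function $\rho$ depends only on an index of $h$ relative to $w$.

\begin{proposition}[Boundedness]
\label{prop:bounded}
All pullbacks of $S$ are in $\Lambda$, and $N\preceq K$.
\end{proposition}
\begin{proof}
Let $u\mapsto\tu{p(u),x(u)}$ be a continuous map into $V$. Then $m(u):=|x(u)|$ is a clock with $m\lhd\ell$, so it is small. Hence $\tu{u,w}\mapsto Z_{m(u)}(w)$ is in $\Lambda$. Since $Z_{\xi+1}(w)$ is a fixed Borel function of $Z_\xi(w)$ and $M(w)$, the first claim follows from Lemma~\ref{lem:Lambda}. By Lemma~\ref{lem:pullback} we also obtain $S\preceq K$.

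All $\Pi^0_2$--sets are $K$--decidable, so for the second claim it suffices to show that $V$ is $K$--decidable. Suppose that it is not. Choose a $K$--decidable set $A$ that is not in $\Lambda$. By Wadge's lemma there are continuous maps $f_i(u)=\tu{p_i(u),x_i(u)}$ such that $A=f_0^{-1}(V)$ and $\Baire\setminus A=f_1^{-1}(V)$. Let
\[m(u):=|x_i(u)|+1\quad\text{for the unique $i$ with }f_i(u)\in V.\]
This is the least $\xi$ such that $|x_i(u)|<\xi$ and $|h(p_i(u))|\not<\xi$ for some $i$. So $m$ is a proper clock by Lemma~\ref{lem:stages}. It is not small, since
\[u\in A\iff|x_0(u)|<m(u)\text{ and }|h(p_0(u))|\not<m(u).\]

Consider the game in which player 1 plays $p$, player 2 plays $u$, and player 2 wins if $\ell(p)\leq m(u)$. A winning strategy of player 1 would show $m\lhd\ell$, which is impossible as $\ell$ is critical. So there is a continuous $\theta$ with $\ell(p)\leq m(\theta(p))$ for all $p$.

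Given $v=\tu{p,x}$, let $w:=\tu{c,v}$, where $c$ computes $h$, and fix an index $e$ of the projection $w\mapsto v$. By \eqref{eq:rho},
\[v\in V\iff\rho(e)\in Z_{m(\theta(p))+1}(w)=S\tu{f_i(\theta(p)),2,w},\]
where $i=0$ if $\theta(p)\in A$ and $i=1$ otherwise. Since $A$ is $K$--decidable and $S\preceq K$, the set $V$ is $K$--decidable after all.
\end{proof}

In particular, $N$ is not tame, as it would otherwise be in $\Lambda$. For $z$ in the cone of points that compute $h$ and some element of $V$, we define
\[\lambda(z):=\sup\{|x|+k:\tu{p,x}\in V,\ \tu{p,x}\leqT z,\ k\in\IN\}.\]
This is a limit ordinal $\leq\pi(z)$, and it is monotone in the Turing degree of $z$. Every ordinal below $\pi(z)$ is of the form $|n|_z$. Hence every ordinal below $\lambda(z)$ occurs in the set on the right-hand side. For the same reason $\ell(p)\leq\lambda(z)$ for all $p\leqT z$ if $\ell$ is proper, and $\lambda=\pi$ if $\ell=\infty$. From \eqref{eq:rho} we get
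\begin{equation}
\label{eq:lambda}
e\in V[z]\iff\rho(e)\in Z(z)\iff\rho(e)\in Z_{\lambda(z)}(z).
\end{equation}

\begin{lemma}[Generic stability]
\label{lem:stable}
For all $z$ in a cone, $\lambda\tu{z,g}=\lambda(z)$ for comeager many $g$.
\end{lemma}
\begin{proof}
The set $\{(g,g'):\lambda\tu{z,g}<\lambda\tu{z,g'}\}$ has the Baire property and is invariant under finite changes. It is disjoint from its mirror image, so it is meager by the zero-one law \cite[Theorem~8.47]{Kec95}. By the Kuratowski--Ulam theorem \cite[Theorem~8.41]{Kec95}, $\lambda\tu{z,g}$ therefore has a constant value $\lambda^*(z)$ for comeager many $g$. Applying the same theorem to $\lambda\tu{\tu{z,g},g'}=\lambda\tu{z,\tu{g,g'}}$, we get
\[\lambda^*\tu{z,g}=\lambda^*(z)=\lambda\tu{z,g}\]
for comeager many $g$. So the degree invariant set $\{w:\lambda^*(w)=\lambda(w)\}$ is cofinal, and it contains a cone.
\end{proof}

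\begin{proposition}[Generic stages]
\label{prop:generic}
For all $z$ in a cone:
\begin{enumerate}
\item There is a $p\leqT z$ with $\lambda(z)\leq\ell(p)$.
\item $N(z)\equivT\tu{Z_{\lambda(z)}(z),M(z)}$.
\item The function $g\mapsto Z_{\lambda(z)}\tu{z,g}$ is residually computable from $N(z)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider the problem that maps $\tu{v,k,z}$, for $v\in V$, to the generic codes of $g\mapsto S\tu{v,k,\tu{z,g}}$. By Propositions~\ref{prop:bounded} and~\ref{prop:closure}(1), each of its pullbacks has a realizer in $\Lambda$. So the problem is $\preceq N$ by Lemmas~\ref{lem:Lambda}(4) and~\ref{lem:pullback}. Also, $N(z)$ lists the $z$--computable elements of $V$. Hence, for $z$ in a cone, $N(z)$ computes a sequence $(r_j)$ such that $r_j$ is a generic code of $g\mapsto Z_{\xi_j}\tu{z,g}$, where the $\xi_j$ run through all ordinals below $\lambda(z)$. Below we only consider points $g$ in the comeager $\Pi^0_2(N(z))$--set $\bigcap_j\dom(\Phi_{r_j})$, and we write $w:=\tu{z,g}$.

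(1) If this fails, then by Lemma~\ref{lem:Martin} there is a cone on which $\ell(p)<\lambda(z)$ for all $p\leqT z$. For $z$ in this cone we decide whether $e\in V[w]$ as follows. By Lemma~\ref{lem:stages}, the set $Z_1(w)$ tells us whether $\varphi_e(w)$ is defined. If $\varphi_e(w)=\tu{p,x}$, we search for a $j$ with $\ell(p)<\xi_j$. By the same lemma this inequality can be read off from $Z_{\xi_j}(w)$. Once $j$ is found, \eqref{eq:rho} shows that $e\in V[w]$ if and only if $\rho(e)\in Z_{\xi_j}(w)$.

The answers are always correct, and all searches succeed if $\lambda(w)=\lambda(z)$. By Lemma~\ref{lem:stable} and Corollary~\ref{cor:cone}, $N$ is tame, a contradiction.

(2) With $p$ as in (1) we have $Z_{\lambda(z)}(z)=\{n:\tu{p,\tu{n,z}}\in V\}$, which is computable from $N(z)$. Moreover, $M\preceq N$ by Lemma~\ref{lem:Lambda}(4). The converse reduction follows from \eqref{eq:lambda}.

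(3) Let $U$ be the set of pairs $(\sigma,n)$ such that $n\in Z_{\lambda(z)}\tu{z,g}$ for non-meager many $g$ that extend $\sigma$. We first show that $U\leqT N(z)$.

For $v\in V$ let $G\tu{v,k,z,\sigma,n}$ be the truth value of the statement that $n\in S\tu{v,k,\tu{z,g}}$ for non-meager many $g$ that extend $\sigma$. The pullbacks of $G$ are in $\Lambda$ by Proposition~\ref{prop:bounded} and Lemma~\ref{lem:Lambda}(3), whereas $V$ is not. So Lemma~\ref{lem:pullback}(2) gives a continuous $f$ with $G=\chi_V\circ f$. Suppose that $z$ computes $f$, and let $s$ be computable with $\varphi_{s(e,k,\sigma,n)}(z)=f\tu{\varphi_e(z),k,z,\sigma,n}$. Since $\lambda(z)$ is a countable limit ordinal,
\[(\sigma,n)\in U\iff(\exists e,k)\;\big(e\in V[z]\text{ and }s(e,k,\sigma,n)\in V[z]\big).\]
By Lemma~\ref{lem:stages} we can compute a number $t=t(\sigma,n)$ such that $|t|_z$ is the least $\xi$ for which $Z_\xi(z)$ contains both $\rho(e)$ and $\rho(s(e,k,\sigma,n))$, for some $e,k$. By \eqref{eq:lambda}, and again because $\lambda(z)$ is a limit, $(\sigma,n)\in U$ if and only if $t\in Z_{\lambda(z)}(z)$. Now (2) gives $U\leqT N(z)$.

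To decide whether $n\in Z_{\lambda(z)}(w)$, we search for a $j$ with $n\in\Phi_{r_j}(g)$ and, in parallel, for a prefix $\sigma$ of $g$ with $(\sigma,n)\notin U$. The first event occurs exactly if $n\in Z_{\lambda(z)}(w)$. It depends only on a prefix of $g$, and $\dom(\Phi_{r_j})$ is comeager, so it excludes the second event. Finally, if $(\sigma,n)\in U$, then some extension of $\sigma$ makes some $\Phi_{r_j}$ put $n$ into its output. Hence the words that trigger one of the two events are dense, and the search succeeds for comeager many $g$.
\end{proof}

\section{The first failure of limit inversion}
\label{sec:first}

We keep the assumptions \eqref{eq:setting} and the objects $\ell$, $N$ and $\lambda$ for one more step. Proposition~\ref{prop:generic} computes the stage $\lambda(z)$ of the induction on the input $\tu{z,g}$. To compute $N\tu{z,g}$ we also have to ensure, by an effective genericity requirement, that $\lambda\tu{z,g}$ does not exceed $\lambda(z)$.

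We say that a jump $D$ \emph{pins} $z$ if there is a $D$--condition $R$ such that $\lambda(z)$ is the least $\xi$ with $(Z_\xi(z),z)\in R$. By Lemma~\ref{lem:stages} this depends only on the Turing degree of $z$.

\begin{proposition}[Pinning]
\label{prop:pin}
Let $D$ be a Borel jump.
\begin{enumerate}
\item If $D$ pins all points of a cone, then $D\circ N$ is tame.
\item Otherwise $D\circ N$ is reflecting.
\item $\J\circ B$ pins all points of a cone. If $\ell$ is proper, then so does $B$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Lemma~\ref{lem:Martin} gives $a$, $P$ and a single $D$--condition that pins all points $P(p)$. Let $z$ lie in a sufficiently high cone above $a$, and write $w:=\tu{z,g}$. Then $P(w)\equivT w$ uniformly in $g$. By substitution we obtain a single $D$--condition $R$ that pins $w$ for every $g$.

The function $F(g):=\tu{Z_{\lambda(z)}(w),M(w)}$ is residually computable from $N(z)$, by Proposition~\ref{prop:generic} and the tameness of $M$. By Corollary~\ref{cor:Borel} and Proposition~\ref{prop:closure}(2), $D\circ F$ is residually computable from $DN(z)$. The requirement $(Z_{\lambda(z)}(w),w)\in R$ is a $\Pi^0_2$ property of $DF(g)$, and it holds for comeager many $g$ by Lemma~\ref{lem:stable}. So we can restrict the domain of the code to the points $g$ that satisfy it.

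For each such $g$ we have $\lambda(w)\leq\lambda(z)$. By \eqref{eq:lambda}, $N(w)$ is then uniformly computable from $F(g)$, and so $DN(w)$ is uniformly computable from $DF(g)$. Corollary~\ref{cor:cone} shows that $D\circ N$ is tame.

(2) By Lemma~\ref{lem:Martin} there is a cone in which $D$ pins no point. Let $C$ be the set of all $w=\tu{z,y}$ for which there are a $w$--computable $v\in V$ and a $k\in\IN$ with
\[y\leqT D\tu{S\tu{v,k,z},M(z)}.\]
The truth value of this relation, as a partial function of $\tu{v,k,w}$ with $v\in V$, has all its pullbacks in $\Lambda$. So it is $\preceq N$, and $C$ is $N$--semidecidable. The sections of $C$ are countable, since there are only countably many sets $Z_\xi(z)$.

Let $z$ lie in a sufficiently high cone, let $y\leqT DN(z)$ and $w:=\tu{z,y}$. By Proposition~\ref{prop:generic}(2) there is an $e$ such that
\[y=\varphi_eD\tu{Z_\xi(z),M(z)}\]
holds for $\xi=\lambda(z)$. To get $w\in C$ it suffices to find some $\xi<\lambda(w)$ with this property. If $\lambda(z)<\lambda(w)$, we are done. Otherwise $\lambda(z)=\lambda(w)$. The displayed equation is a $D$--condition on $(Z_\xi(w),w)$ that holds at $\xi=\lambda(w)$. As $D$ does not pin $w$, it holds at a smaller $\xi$.

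(3) If $\ell$ is proper, then Proposition~\ref{prop:generic}(1) gives $\lambda(z)=\ell(p)$ for some $p\leqT z$. So $\lambda(z)=|t|_z$ for some $t$, and the $B$--condition $R_t$ pins $z$. It is also a $(\J\circ B)$--condition. If $\ell=\infty$, then $\lambda(z)=\pi(z)$ is the least $\xi$ such that $X=Z_\xi(z)$ satisfies
\[(\forall n)\;(n\in X\text{ or }(X,z)\notin R_n).\]
This statement is $\Pi^0_3$ in $B\tu{X,M(z)}$, and hence it is a $(\J\circ B)$--condition.
\end{proof}

We now drop the assumptions \eqref{eq:setting} and state our main results. In both of them one can take $M=\id$.

\begin{theorem}[First failure, PD]
\label{thm:first}
Let $M$ be a tame projective jump.
\begin{enumerate}
\item Every projective jump $K$ with $M\preceq K$ and $\I\circ M\not\preceq K$ is tame.
\item $\I\circ M$ is reflecting.
\item $\J\circ\I\circ M$ is tame.
\end{enumerate}
In particular, $\I$ is the least projective jump that satisfies limit inversion relative to no oracle.
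\end{theorem}
\begin{proof}
Let $B=\id$, and suppose that $K$ is not tame and $M\preceq K\preceq\I\circ M$. Then \eqref{eq:setting} holds. If the critical clock $\ell$ were proper, then $N$ would be tame by Proposition~\ref{prop:pin}, which it is not. So $\ell=\infty$. This means that $E$ is $N$--decidable, and therefore
\[\I\circ M\preceq N\preceq K\]
by Proposition~\ref{prop:bounded}.

Under the hypotheses of (1) we have $K\preceq\I\circ M$ by Lemma~\ref{lem:comparison}, so the above shows that $K$ is tame. Item (2) is a case of Theorem~\ref{thm:failure}. By Theorems~\ref{thm:inversion} and~\ref{thm:obstruction}, the jump $K:=\I\circ M$ is thus not tame. The above then gives $N\equiv K$, and $\J\circ N$ is tame by Proposition~\ref{prop:pin}. This proves (3).
\end{proof}

\begin{theorem}[Dichotomy, PD]
\label{thm:dichotomy}
Let $B$ be a Borel jump and $M$ a tame projective jump. Let $(K,T)$ be an adjoint pair with $M\preceq K\preceq\I_B\circ M$. Then the following are equivalent:
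\begin{enumerate}
\item $K$ is tame,
\item $K$ satisfies limit inversion relative to some oracle,
\item relative to some fixed oracle, $\id:\CC(X,Y)^T\to\CC(X^T,Y^T)$ is a computable isomorphism for all represented spaces $X,Y$,
\item $K$ is not reflecting.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorems~\ref{thm:exp}, \ref{thm:inversion} and~\ref{thm:obstruction} it remains to show that $K$ is reflecting if it is not tame. In this case \eqref{eq:setting} holds. The jump $\J\circ B\circ N$ is tame by Proposition~\ref{prop:pin}. It is not $\preceq K$, because $N$ is not in $\Lambda$. So $N\preceq K\preceq\J\circ B\circ N$ by Proposition~\ref{prop:bounded} and Lemma~\ref{lem:comparison}(1). By Corollary~\ref{cor:Borel} and Lemma~\ref{lem:comparison}(2) we get $K\equiv\J^{(\beta)}\circ N$ for some $\beta$. This jump is not tame, so it is reflecting by Proposition~\ref{prop:pin}.
\end{proof}

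\section{Applications}
\label{sec:applications}

As in the case of the Turing jump, limit inversion has a non-uniform consequence for Turing degrees.

\begin{corollary}[Friedberg inversion below $\I$, PD]
\label{cor:Friedberg}
Let $K$ be a projective jump with $\I\not\preceq K$. Then for all $z$ in a cone and all $x$ with $K(z)\leqT x$ there is a $w$ with $z\leqT w$ and $K(w)\equivT x$.
\end{corollary}
\begin{proof}
By Theorems~\ref{thm:first} and~\ref{thm:inversion}, $K$ satisfies limit inversion relative to some $a$. For $a\leqT z$ take the corresponding $y$, and let $w:=\tu{z,y}$. Then $K(w)\leqT\tu{K(z),x}\equivT x$ and $x=T(y)\leqT K(w)$.
\end{proof}

Our results cover the hyperjump $\HJ(w):=\tu{w,\mathcal{O}^w}$, where $\mathcal{O}^w$ is the set of indices of well-founded trees in a standard list of uniformly $w$--decidable trees.

\begin{corollary}[Hyperjump, PD]
The hyperjump, its countable iterates and all jumps below one of them are tame. Hence their right adjoints commute with function spaces relative to an oracle.
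\end{corollary}
\begin{proof}
The nodes of these trees below which the tree is well-founded are generated by a $\Pi^0_1$ rule. That a set is closed under this rule is a $\Pi^0_2$ condition. So Lemma~\ref{lem:stages} allows us to wait for the closure and then to test any $\Sigma^0_1$ statement about $\HJ(w)$. Hence $\J\circ\HJ\preceq\I$.

More generally, let $M$ be tame and strictly below $\I$. After the induction for $M$ has delivered a complete value, the same argument would have to be run on that value, and we avoid this by using closure properties instead. The relation $\J\circ\HJ\preceq\I$ implies $\J\circ\HJ\circ M\preceq\I\circ M$ for every jump $M$. No jump $K$ satisfies $\J\circ K\preceq K$, since this would give $K(z)'\leqT K(z)$ on a cone. Hence $\I\circ M\not\preceq\HJ\circ M$. By Theorem~\ref{thm:first}, all jumps between a tame $M$ and $\HJ\circ M$ are tame.

We now argue by induction on the iterate. At successor steps, a jump below $\HJ\circ M$ is below or above $M$ by Lemma~\ref{lem:comparison}. At limits, a jump below the join is either below an earlier iterate or equivalent to the join, which is tame by Proposition~\ref{prop:closure}.
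\end{proof}

Theorem~\ref{thm:first} can also be iterated. The first two jumps for which limit inversion fails relative to every oracle are $\I$ and $\I\circ\J\circ\I$, and each of them is immediately followed by a tame jump. Longer intervals of failure occur higher up: by Theorem~\ref{thm:failure}, for $B=\J^{(\alpha)}$ all jumps $\J^{(\beta)}\circ\I_B$ with $\beta\leq\alpha$ are reflecting.

Reflection also occurs for jumps that are not defined by induction. Under PD, the jump $K_V$ of a complete $\Sigma^1_2$--set $V$ is reflecting. Indeed, $K_V(z)\in L[z]$ by Shoenfield absoluteness, and $\{\tu{z,y}:y\in L[z]\}$ is a $\Sigma^1_2$--set with countable sections. Our proof of the dichotomy, however, needs an induction with Borel steps that reaches the given jump from a tame one. So the following remains open.

\begin{question}
Assume PD. Is every projective jump either tame or reflecting?
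\end{question}

We have also not determined how much determinacy is necessary for Theorem~\ref{thm:first}.

\end{document}
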